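\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fak}[theo]{Fact}
\newcommand{\1}{\mathbf{1}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\va{\varepsilon}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}

\begin{document}

\title{\bf Small covers and thresholds without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Talagrand's selector conjecture, established by Park and Pham for independent selectors, for dependent random sets. Negative correlations are unrestricted, and positive correlations enter through a single parameter, on which the result depends optimally. Dimension-free bounds follow for all strongly Rayleigh measures, balanced matroids, random permutations and Dobrushin fields. Under the same assumption we show that domination of inclusion probabilities implies domination of expected suprema, and we prove the fractional Kahn--Kalai theorem. The covering and threshold theorems also hold for a uniform basis of any representable matroid, up to the logarithm of its rank.\\
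\textbf{\textit{Keywords:}} expected suprema, positive processes, small covers, dependent selectors.\\
\textbf{\textit{AMS MSC 2020:}} 60G17, 60E15, 60C05, 05B35.
\end{abstract}

\section{Introduction}
Chaining determines the expected supremum of Gaussian and Bernoulli processes \cite{Tbook,BL}, but it does not explain the size of a positive process. For such processes Talagrand \cite{Tsmall} proposed to look for explicit witnesses. Let $X$ be a random subset of a finite set $E$, let $T\subset[0,\infty)^E$, and put
\[f(x)=\sup_{t\in T}\sum_{j\in x}t_j,\qquad x\subset E.\]
He conjectured that if the elements of $E$ are selected independently with probability $p$, then there is a family $\cG$ of subsets of $E$ such that
\begin{equation}\label{eq:PP}
\{x: f(x)>L\E f(X)\}\subset\bigcup_{W\in\cG}\{x:W\subset x\},\qquad \sum_{W\in\cG}\P(W\subset X)\ls 1/2,
\end{equation}
where $L$ is a numerical constant. Park and Pham proved this in \cite{PP}, and the same idea of minimal fragments gave the Kahn--Kalai conjecture \cite{KK}. The fractional form of the latter is due to Frankston, Kahn, Narayanan and Park \cite{FKNP}. Bednorz, Martynek and Meller found another proof of \eqref{eq:PP} and carried it over to positive infinitely divisible processes \cite{BMM1} and to positive canonical processes \cite{BMM2}. The related convexity problems of Talagrand are treated in the recent preprints \cite{Li,OAI}.

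All these results concern independent variables or Poisson processes. The application in \cite{BMM2} shows why one wants more. There, a cover built for independent variables is transferred to a negatively associated vector, which bounds its suprema from above. A \emph{lower} bound for a dependent process requires a cover adapted to its own law. For log-concave vectors, lower bounds have recently been obtained by other means \cite{BMM3,Zhao}. Those results do not apply to discrete models such as spanning trees, determinantal processes or spin systems.

The obstacle is easy to locate. The fragment argument inserts a set $W$ into a sample, and uses the fact that this changes the probability of the sample by a known factor. Under dependence the new configuration may have probability zero. Moreover, $W$ is chosen after looking at the sample, so it may always be a set that cannot be inserted.

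We overcome this in two steps. First, we show that deleting a few elements from a sample makes it comparable with a sample conditioned to contain a prescribed set $V$. The cost is exponential in $|V|$ and does not depend on the dimension. Second, since this cost is affordable only when the fragment is about as large as $V$, we condition on longer and longer initial segments of a weight vector and find a scale at which the two sizes agree. This requires a graded version of minimal fragments.

\medskip\noindent\textbf{Organization of the paper.} The results are stated in Section \ref{sec:main}. In Section \ref{sec:app} we check the examples and derive the comparison principle. Section \ref{sec:proof} reduces the covering and threshold theorems to a single proposition, which is proved in Section \ref{sec:prop}. A glossary precedes the bibliography.

\medskip\noindent\textbf{Notation.} The set $T$ is non-empty and bounded. We write $q(W)=\P(W\subset X)$ and call $W$ \emph{feasible} if $q(W)>0$. The thinning $X_a$ retains each element of $X$ independently with probability $a$, so that $\P(W\subset X_a)=a^{|W|}q(W)$. A family $\cG$ \emph{covers} $\cF$ if each member of $\cF$ contains a member of $\cG$. A family is \emph{decreasing} if it is closed under taking subsets. We fix $c=2^{-208}$ and make no attempt to optimize constants.

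\section{Main results}\label{sec:main}
We assume throughout that $|X|=r$ almost surely. This loses no generality. A vector $\xi=(\xi_1,\dots,\xi_d)$ with finitely many non-negative values is encoded by
\begin{equation}\label{eq:code}
X=\{(i,\xi_i):i\ls d\},
\end{equation}
and the weights $t_{(i,v)}=t_iv$ give $f(X)=\sup_t\sum_it_i\xi_i$. The witnesses are then the events $\{\xi_i=v_i\text{ for } i\in I\}$.

For feasible $U$ define
\[\pi^U(j)=\P(j\in X\setminus U\mid U\subset X),\qquad\text{so that}\quad\sum_j\pi^U(j)=r-|U|.\]

\begin{defi}
The random set $X$ has \emph{attraction at most} $\kappa\gs0$ if for all feasible $U\subset V$,
\begin{equation}\label{eq:attr}
\sum_{j\in E}\Big(\pi^V(j)-\min_{U\subset A\subset V}\pi^A(j)\Big)\ls\kappa|V\setminus U|.
\end{equation}
\end{defi}
\noindent Informally, forcing $m$ elements into $X$ draws in at most $\kappa m$ others. There is no lower bound on any probability, and a conditional probability may exceed the unconditional one by an arbitrary factor.

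\begin{prop}\label{prop:ex}
\begin{enumerate}
\item The attraction is $0$ if and only if the indicators $\1_{j\in X}$ are pairwise non-positively correlated given any event $\{U\subset X\}$. This holds for independent variables encoded by \eqref{eq:code}, for uniform bases of balanced matroids, and, after adding elements of weight zero, for all strongly Rayleigh measures.
\item A uniform random permutation, encoded by \eqref{eq:code}, has attraction at most $1$.
\item Let each $\xi_i$ take at most $s$ values. For $i\ne j$, let $d_{ij}$ be the largest total variation distance between two conditional laws of $\xi_i$, given values on a set of other coordinates that differ only at $j$. If $\sum_{i\ne j}d_{ij}\ls D$ for every $j$, then \eqref{eq:code} has attraction at most $sD$.
\end{enumerate}
\end{prop}
\noindent For a strictly positive law whose Dobrushin matrix has column sums at most $\gamma<1$, Dobrushin's comparison theorem gives $D\ls\gamma/(1-\gamma)$; see \cite{Fo}.

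Our main result is the following.

\begin{theo}\label{thm:cover}
Let $X$ have attraction at most $\kappa$. Put $K=1+\kappa$, and let $0<a\ls1/(50K)$ and $\va=ca$. Suppose that $T\subset[0,\sigma]^E$ with $\sigma>0$, and that $\P(f(X_a)\ls M)\gs1/2$. Then for every $\lambda\gs2M$ the family $\{x\subset E:f(x)>\lambda\}$ has a cover $\cG$ with
\[\sum_{W\in\cG}\va^{|W|}\,\P(W\subset X)\ls\frac13\,4^{-\lfloor(\lambda-2M)/\sigma\rfloor}.\]
\end{theo}
\noindent One may always take $M=2\E f(X)$. The theorem gives a two-sided estimate. If $\lambda^*$ is the infimum of those $\lambda$ for which $\{f>\lambda\}$ has a cover with $\sum\va^{|W|}q(W)\ls1/2$, then the union bound and the theorem give, for the smallest medians,
\[\mathrm{Med}\,f(X_{ca})\ls\lambda^*\ls2\,\mathrm{Med}\,f(X_a).\]
When there is no attraction, the factor $\va^{|W|}$ can be removed.

\begin{coro}\label{cor:neg}
If $X$ has attraction $0$, then \eqref{eq:PP} holds with a numerical constant $L$.
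\end{coro}

In the next result the dominating process may be dependent, and nothing is assumed about the dependence structure of the dominated one.

\begin{theo}[Comparison principle]\label{thm:comp}
Let $X$ have attraction at most $\kappa$. Let $X'$ be any random subset of $E$, of possibly random size, such that $\P(W\subset X')\ls\P(W\subset X)$ for all $W$. Then, with a numerical constant $L$,
\[\E\sup_{t\in T}\sum_{j\in X'}t_j\ls L(1+\kappa)\,\E\sup_{t\in T}\sum_{j\in X}t_j.\]
\end{theo}

\begin{rema}
The dependence on $\kappa$ is optimal. Every random $r$-set has attraction at most $r-1$. Take disjoint $r$-sets $A,B$, and let $X=A$ with probability $1/r$ and $X=B$ otherwise. Let $X'$ consist of one uniform element of $A$. For $f(x)=\1_{x\cap A\ne\emptyset}$ we get $\E f(X')=r\E f(X)$. The proof of Theorem \ref{thm:comp} bounds the contribution of small weights by a multiple of $1/\va$, and the order $1/K$ of $\va$ is optimal as well: in this example every cover of $\{f>4\E f(X)\}$, $r>4$, has cost at least $\va$, and cost at least $1$ once we use $r$ disjoint sets $A$, each of probability $1/(8r)$, and $\va\gs8/r$.
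\end{rema}

A non-negative measure $\rho$ on subsets of $E$ is called $\va$-\emph{spread} if
\begin{equation}\label{eq:spread}
\sum_{V\supset W}\rho(V)\ls\va^{|W|}q(W)\qquad\text{for all }W\subset E.
\end{equation}
Such a measure has mass at most $1$ and is supported on feasible sets. The following extends the theorem of \cite{FKNP}.

\begin{theo}[Thresholds]\label{thm:thr}
Let $X,a,\va$ be as in Theorem \ref{thm:cover}. Suppose that a family $\cF$ of sets of size at most $\ell$, $\ell\gs1$, supports an $\va$-spread probability measure. Then the union of $\lfloor\log_2\ell\rfloor+1$ independent copies of $X_a$ contains a member of $\cF$ with probability at least $2/3$.
\end{theo}

Elements of a uniform basis of a binary matroid can be positively correlated \cite{SW}, and we do not know whether such bases have bounded attraction. The method nevertheless applies to them.

\begin{theo}\label{thm:mat}
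Let $X$ be a uniform basis of a matroid of rank $r\gs1$ that is representable over some field. Then Theorems \ref{thm:cover} and \ref{thm:thr} hold with $K=1+\ln r$.
\end{theo}
\noindent We do not know whether the logarithm or the representability is needed. Note also that Theorem \ref{thm:thr} is the fractional form of the Kahn--Kalai statement, and we do not prove its integral form. The covers in Theorem \ref{thm:cover} are integral.

\section{Examples and applications}\label{sec:app}
\begin{proof}[Proof of Proposition \ref{prop:ex}]
1. Attraction $0$ means that $\pi^A(j)$ is non-increasing in $A$. Adding one element at a time shows that this is the stated correlation property. It is clear for independent variables, and balanced matroids have it by definition \cite{FM}. A strongly Rayleigh measure is a marginal of a homogeneous one, and this class is closed under conditioning and negatively associated \cite{BBL}.

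2. Consider permutations of $n$ points and let $|U|=u$, $|V|=v<n$. The function $\pi^V$ equals $1/(n-v)$ on $(n-v)^2$ cells and vanishes elsewhere. On these cells the minimum in \eqref{eq:attr} is $1/(n-u)$. The sum is therefore $(n-v)(v-u)/(n-u)\ls v-u$. For $v=n$ it is zero.

3. Elements $(i,v)$ whose coordinate $i$ is fixed by $V$ contribute nothing. For any other element, fixing one more coordinate $j$ changes $\pi^A(i,v)$ by at most $d_{ij}$, because the old conditional law is an average of the possible new ones. So its contribution is at most $\sum_jd_{ij}$, the sum running over the coordinates of $V\setminus U$. It remains to sum over $(i,v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neg}]
Let $a=1/50$, $\va=ca$ and $k=\lceil1/\va\rceil$. Let $\tilde X\subset E\times[k]$ consist of $k$ independent copies of $X$. It has attraction $0$. Give $(j,i)$ the weight $t_j$ and call the resulting supremum $\tilde f$. Then $\E\tilde f(\tilde X)\ls k\E f(X)$, so Theorem \ref{thm:cover} gives a cover $\tilde\cG$ of $\{\tilde f>4k\E f(X)\}$ with $\sum\va^{|\tilde W|}\P(\tilde W\subset\tilde X)\ls1/3$.

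Choose $\chi:E\to[k]$ uniformly at random, and let $\cG$ consist of those $W$ for which the graph of $\chi|_W$ lies in $\tilde\cG$. For every $\chi$ this family covers $\{f>4k\E f(X)\}$. Attraction $0$ implies $q(W)\ls\prod_iq(W_i)$ for each partition $W=W_1\cup\dots\cup W_k$. Hence
\[\E_\chi\sum_{W\in\cG}q(W)\ls\sum_{\tilde W\in\tilde\cG}k^{-|\tilde W|}\P(\tilde W\subset\tilde X)\ls1/3.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $S=\E f(X)$. We may assume $S>0$. Put $t^*_j=\sup_{t\in T}t_j$ and $A=\{j:t_j^*>2S\}$.

We first treat the large weights. For $u\gs0$ let $N$ be the number of $j\in X\cap A$ with $t_j^*>u$, and let $n=\E N$. Condition \eqref{eq:attr} with $U=\emptyset$ and $|V|=1$ gives $\E N^2\ls n(K+n)$. Thus $\P(N>0)\gs n/(K+n)$. By Markov's inequality $\P(N>0)\ls1/2$, so $n\ls K$ and
\[n\ls2K\P(N>0)\ls2K\P(f(X)>u).\]
Integrating in $u$ we get $\E\sum_{j\in X'\cap A}t_j^*\ls2KS$.

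Now apply Theorem \ref{thm:cover} to $f_0(x)=f(x\setminus A)$, with $a=1/(50K)$ and $\sigma=M=2S$. Since $\P(W\subset X'_\va)\ls\va^{|W|}q(W)$, the union bound gives
\[\P\big(f_0(X'_\va)>4S+2Si\big)\ls4^{-i}/3,\qquad i=0,1,\dots\]
Hence $\E f_0(X'_\va)\ls5S$. By Jensen's inequality $\E f_0(X'_\va)\gs\va\E f_0(X')$. Altogether, $\E f(X')\ls(2+250/c)KS$.
\end{proof}

\section{Proof of Theorems \ref{thm:cover} and \ref{thm:thr}}\label{sec:proof}
For feasible $V$, let $P_V$ be the law of $(X\setminus V)_a$ given $V\subset X$. Thus
\begin{equation}\label{eq:PV}
P_V(z)=\frac{q(V\cup z)}{q(V)}\,a^{|z|}(1-a)^{r-|V|-|z|},\qquad z\subset E\setminus V.
\end{equation}

\begin{defi}
Let $m\gs1$ be an integer. An $m$-\emph{rule} assigns to each $z\subset E$ a family $\cW(z)$ of sets $W\subset E\setminus z$ with $m/8\ls|W|\ls m$, in such a way that
\[|\{W\subset u:W\in\cW(u\setminus W)\}|\ls16^m\qquad\text{for every }u\subset E.\]
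\end{defi}

Everything we need to know about the law of $X$ is contained in the next statement.

\begin{prop}\label{prop:key}
Under the assumptions of Theorem \ref{thm:cover} or Theorem \ref{thm:mat}, there are non-negative measures $Q_V\ls P_V$, indexed by feasible sets $V$, with the following properties.
\begin{enumerate}
\item If $U\subset V$, $|V|\ls m$ and $\cD$ is decreasing, then
\begin{equation}\label{eq:dom}
P_U(\cD)^2\ls e^mQ_V(\cD).
\end{equation}
\item For an $m$-rule $\cW$ put $\varphi(V)=Q_V\{z:V\text{ contains a member of }\cW(z)\}$. Then every $\va$-spread measure $\rho$ on sets of size at most $m$ satisfies
\begin{equation}\label{eq:avg}
\sum_V\rho(V)\varphi(V)\ls2^{-9m}.
\end{equation}
\end{enumerate}
\end{prop}

We begin with thresholds, where one scale is treated at a time. The iteration is that of \cite{FKNP}, with the minimal fragments of \cite{KK}.

\begin{proof}[Proof of Theorem \ref{thm:thr}]
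Let $\rho$ be an $\va$-spread measure on sets of size at most $m$. A \emph{fragment} of $z$ is a set $S\setminus z$ with $S$ in the support of $\rho$. Let $\cW(z)$ consist of the inclusion-minimal fragments that have more than $m/2$ elements. This is an $m$-rule. Indeed, if $W\subset u$ and $W\in\cW(u\setminus W)$, then $u$ contains a member of the support. Fix one, say $S_u$. The fragment $S_u\setminus(u\setminus W)$ lies in $W$, so $W\subset S_u$ by minimality.

For $S$ in the support, let $\cD_S$ be the family of $z$ such that $S$ contains no fragment of $z$ of size at most $m/2$. It is decreasing. If $z\in\cD_S$, then $S$ contains a member of $\cW(z)$. By \eqref{eq:dom}, the Cauchy--Schwarz inequality and \eqref{eq:avg},
\[\sum_S\rho(S)\P(X_a\in\cD_S)\ls\Big(e^m\sum_S\rho(S)\varphi(S)\Big)^{1/2}\ls4^{-m}.\]
Sample $z=X_a$. Discard the sets $S$ with $z\in\cD_S$, and move the mass of every other $S$ to a fragment of size at most $m/2$ contained in $S$. The new measure still satisfies \eqref{eq:spread}.

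Start from $m=\ell$ and repeat with independent samples, replacing $m$ by $\lfloor m/2\rfloor$ each time. The expected total discarded mass is at most $\sum_{m\gs1}4^{-m}=1/3$. So with probability at least $2/3$ some mass remains after $\lfloor\log_2\ell\rfloor+1$ rounds. It sits on the empty set, which means that the union of the samples contains a member of $\cF$.
\end{proof}

We turn to Theorem \ref{thm:cover}. For each $x$ with $f(x)>\lambda$, choose $t\in T$ with $\sum_{j\in x}t_j>\lambda$. Arrange $x$ in a list $s=(s_1,\dots,s_n)$ whose weights $w_i=t_{s_i}$ are non-increasing, and put $w_{n+1}=0$. Let $\cL$ be the collection of these weighted lists. We write $s[i]$ for the set of the first $\min(i,n)$ entries of $s$.

For $z\subset E$ and $0\ls i\ls n$ define
\begin{equation}\label{eq:G}
G_{s,z}(i)=\sum_{l=i+1}^n(w_l-w_{l+1})\Big(|s[l]\setminus z|-\frac l2\Big)
=\sum_{l=1}^n\Big(\frac12-\1_{s_l\in z}\Big)\min(w_l,w_{i+1}).
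\end{equation}
Since $G_{s,z}(n)=0$, we may set
\[J(s,z)=\min\{i:G_{s,z}(i)\ls0\},\qquad W(s,z)=s[J(s,z)]\setminus z.\]
This cut-off by truncated weights, and properties 2 and 3 below, come from \cite{BMM1,BMM2}.

\begin{fak}\label{fact}
\begin{enumerate}
\item $J(s,z)$ and $W(s,z)$ do not increase when $z$ increases.
\item If $J(s,z)\gs1$, then $|W(s,z)|>J(s,z)/2$.
\item If $z\subset z'\cup W(s,z')$ and $|z|=|z'|$, then $J(s,z)\ls J(s,z')$.
\item If $f(z)\ls M$, then $J(s,z)>(\lambda-2M)/\sigma\gs0$.
\end{enumerate}
\end{fak}
\begin{proof}
The first claim is clear from \eqref{eq:G}. For the second, with $J=J(s,z)$,
\[0<G_{s,z}(J-1)-G_{s,z}(J)=(w_J-w_{J+1})(|W(s,z)|-J/2).\]
For the third, let $u=z'\cup W(s,z')$ and $l\gs J(s,z')$. Then $W(s,z')\subset s[l]$, so
\[|s[l]\cap z'|=|s[l]\cap u|-|u\setminus z'|=|s[l]\cap u|-|u\setminus z|\ls|s[l]\cap z|.\]
Hence $G_{s,z}\ls G_{s,z'}\ls0$ at the point $J(s,z')$. Finally, if $f(z)\ls M$, the second formula in \eqref{eq:G} gives $G_{s,z}(i)>(\lambda-\sigma i)/2-M$.
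\end{proof}

Put $m_0=0$ and $m_k=4^{k-1}$ for $k\gs1$. We grade the fragment $W(s,z)$ by setting
\[W_i(s,z)=W(s,z)\cap s[m_i],\qquad i\gs1.\]
Call $s\in\cL$ $z$-\emph{minimal} if $W(s',z)=W(s,z)$ for every $s'\in\cL$ such that
\begin{equation}\label{eq:min}
J(s',z)\ls J(s,z)\quad\text{and}\quad W_i(s',z)\subset W_i(s,z)\ \text{ for all }i.
\end{equation}
So a competitor may not use a light element of the fragment as one of its own heavy elements. This restriction will let us pass from one scale to the next. The following lemma shows that enough competitors remain for counting.

\begin{lema}\label{lem:count}
For $k\gs1$ the families
\[\cW_k(z)=\{W(s,z):s\text{ is $z$-minimal},\ m_{k-1}<J(s,z)\ls m_k\}\]
form an $m_k$-rule.
\end{lema}
\begin{proof}
Write $m=m_k$. The bounds $m/8\ls|W|\ls m$ follow from Fact \ref{fact}(2). Fix $u$. For each $W\subset u$ with $W\in\cW_k(u\setminus W)$, fix a list $s_W$ that certifies this. Split these sets into classes according to $|W|$ and $J=J(s_W,u\setminus W)$. There are at most $m^2\ls2^m$ classes, since $m$ is a power of $4$. Fix one class, and note that $s_W[J]\subset u$ for each of its members.

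Colour the points of $u$ independently, using colour $i\in\{1,\dots,k\}$ with probability $2^{i-k-1}$ and colour $0$ otherwise. Call $W$ \emph{consistent} if, for every $l\ls J$, the $l$-th entry of $s_W$ has the colour $i$ determined by $m_{i-1}<l\ls m_i$. This has probability at least
\[\prod_{i=1}^k2^{-(k+1-i)m_i}\gs2^{-16m/9}\gs4^{-m}.\]

Let $W$ and $W'$ be consistent members of the class. Put $s=s_W$, $s'=s_{W'}$ and $z=u\setminus W$. By Fact \ref{fact}(3), applied with $z'=u\setminus W'$, we have $J(s',z)\ls J=J(s,z)$. A point of $W_i(s',z)$ therefore lies in $s'[J]\setminus z\subset u\setminus z=W$. Its colour is at most $i$, so it lies in $s[m_i]$. Thus \eqref{eq:min} holds, and the minimality of $s$ gives $W=W(s',z)\subset s'[J]$.

Consequently each colouring leaves at most $2^m$ consistent members. Taking expectations, we see that the class has at most $8^m$ members.
\end{proof}

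Let $\varphi_k$ be the function associated with $\cW_k$ in Proposition \ref{prop:key}, and let
\[\cU_k=\{V\text{ feasible}:|V|\ls m_k,\ \varphi_k(V)\gs e^{-4m_k}\}.\]

\begin{lema}\label{lem:scale}
Suppose that the entries of $s\in\cL$ form a feasible set. Then $s[m_k]\in\cU_k$ for some $k$ with $m_k>(\lambda-2M)/\sigma$.
\end{lema}
\begin{proof}
Put $V_k=s[m_k]$. For $k\gs0$, let $\cD_k$ consist of those $z$ with $f(z)\ls M$ for which no $s'\in\cL$ satisfies
\begin{equation}\label{eq:adm}
J(s',z)\ls m_k\quad\text{and}\quad W_i(s',z)\subset V_i\ \text{ for all }i.
\end{equation}
By Fact \ref{fact}(1) each $\cD_k$ is decreasing, and clearly $\cD_k\subset\cD_{k-1}$. By Fact \ref{fact}(4), $\cD_k=\{f\ls M\}$ as long as $m_k\ls(\lambda-2M)/\sigma$. Taking $s'=s$ shows that $\cD_k=\emptyset$ for large $k$.

Let $z\in\cD_{k-1}\setminus\cD_k$. Among the lists satisfying \eqref{eq:adm} choose $s'$ with the smallest $|W(s',z)|$. Every competitor of $s'$ in the sense of \eqref{eq:min} also satisfies \eqref{eq:adm}, and its fragment is contained in $W(s',z)$. So $s'$ is $z$-minimal. Also $J(s',z)>m_{k-1}$, because $z\in\cD_{k-1}$. Hence $W(s',z)\in\cW_k(z)$, and $W(s',z)=W_k(s',z)\subset V_k$. We have shown that
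\[Q_{V_k}(\cD_{k-1}\setminus\cD_k)\ls\varphi_k(V_k).\]

Suppose that the lemma fails. Then the left-hand side is less than $e^{-4m_k}$ for every $k\gs1$. Let $y_k=P_{V_k}(\cD_k)$, so that $y_0\gs1/2$. Using $Q_{V_k}\ls P_{V_k}$ and \eqref{eq:dom}, we get
\[y_k\gs Q_{V_k}(\cD_{k-1})-e^{-4m_k}\gs e^{-m_k}y_{k-1}^2-e^{-4m_k}.\]
It follows by induction that $y_k\gs e^{-4m_k}$ for all $k\gs1$. For $k=1$ this is because $e^{-1}/4\gs2e^{-4}$. For $k\gs2$ we have $e^{-m_k}y_{k-1}^2\gs e^{-3m_k}\gs2e^{-4m_k}$. This contradicts $\cD_k=\emptyset$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Fix $k$ and write $m=m_k$. By \eqref{eq:avg}, every $\va$-spread measure on $\cU_k$ has mass at most $e^{4m}2^{-9m}$. By linear programming duality there is a function $g\gs0$ on subsets of $E$ with
\[\sum_{W\subset V}g(W)\gs1\quad(V\in\cU_k),\qquad\sum_Wg(W)\va^{|W|}q(W)\ls e^{4m}2^{-9m}.\]
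The family $\cG_k=\{W:g(W)\gs2^{-m}\}$ covers $\cU_k$, and
\[\sum_{W\in\cG_k}\va^{|W|}q(W)\ls(e^4/256)^m\ls4^{-m}.\]
Let $\cG$ consist of all infeasible sets, which cost nothing, and of all members of the families $\cG_k$ with $m_k>(\lambda-2M)/\sigma$. By Lemma \ref{lem:scale} it covers $\{f>\lambda\}$. Its cost is at most the sum of $4^{-m}$ over the integers $m>(\lambda-2M)/\sigma$, which is the asserted bound.
\end{proof}

\noindent Both proofs used only Proposition \ref{prop:key}, so they also give Theorem \ref{thm:mat}.

\section{Proof of Proposition \ref{prop:key}}\label{sec:prop}
For non-negative functions $\alpha,\beta$ on $E$ put
\[h^2(\alpha,\beta)=\sum_j\big(\sqrt{\alpha(j)}-\sqrt{\beta(j)}\big)^2\ls\|\alpha-\beta\|_1.\]
In both settings we will verify that
\begin{equation}\label{eq:hell}
h^2(\pi^U,\pi^V)\ls2K|V\setminus U|\qquad\text{for all feasible }U\subset V.
\end{equation}

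Write $a=1-e^{-\tau}$, so that $\tau\ls1/(49K)$. Given $U\subset X$, reveal the elements of $X\setminus U$ at independent standard exponential times. Since $|X|$ is constant, the conditional law of $X$ at a time when the set $z$ has been revealed is its law given $U\cup z\subset X$. Hence $P_U$ is the law at time $\tau$ of the Markov chain that starts at $\emptyset$ and adds $j$ to $z$ at rate $\pi^{U\cup z}(j)$.

\begin{lema}[Deletion lemma]\label{lem:del}
Assume \eqref{eq:hell}. Let $U\subset V$, where $V$ is feasible and $|V|\ls m$. Consider a chain on the sets $z\subset E\setminus V$ with $V\cup z$ feasible. It starts at $\emptyset$, adds $j$ at rate $\beta_z(j)$, and is killed at rate $d_z$. Suppose that for all its states
\[h^2(\pi^{U\cup z},\beta_z)\ls2Km,\qquad 0\ls d_z\ls Km.\]
Let $Q$ be its law at time $\tau$, restricted to survival. Then $P_U(\cD)^2\ls e^mQ(\cD)$ for every decreasing $\cD$.
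\end{lema}
\begin{proof}
Run the chain defining $P_U$, and split its state into a retained part $z$ and a deleted part $R$. In state $(z,R)$ write $\alpha_j=\pi^{U\cup z\cup R}(j)$ and $\beta_j=\beta_z(j)$. An arriving element $j$ is put into $z$ if $\alpha_j\ls4\beta_j$, and into $R$ otherwise. A retained element has $\beta_j>0$, so $z$ is always a state of the second chain. Put $h_j=(\sqrt{\alpha_j}-\sqrt{\beta_j})^2$. The triangle inequality through $\pi^{U\cup z}$ gives
\begin{equation}\label{eq:hj}
\sum_jh_j\ls4K(m+|R|).
\end{equation}

Fix $\eta>0$. Let $v_t(z)$ be $\eta$ plus the probability that the second chain, started from $z$ at time $t$, is alive and in $\cD$ at time $\tau$. Put $x_j=(v_t(z\cup\{j\})/v_t(z))^{1/2}$ if $\beta_j>0$, and $x_j=1$ otherwise. The backward equation gives
\[\frac{\partial_tv_t(z)}{v_t(z)}\ls d_z-\sum_j\beta_j(x_j^2-1).\]
Define
\[\Phi_t(z,R)=\sqrt{v_t(z)}\,e^{\theta_t(m+|R|)},\qquad\theta_t=20K(\tau-t)\in[0,1/2].\]
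If $\mathcal{A}$ denotes the generator of the chain $(z,R)$, then
\begin{align*}
\frac{(\partial_t+\mathcal{A})\Phi_t}{\Phi_t}\ls{}&-20K(m+|R|)+\frac{d_z}2+\sum_{\alpha_j\ls4\beta_j}\Big(\alpha_j(x_j-1)-\frac{\beta_j}2(x_j^2-1)\Big)\\
&+\sum_{\alpha_j>4\beta_j}\Big(\alpha_j(e^{\theta_t}-1)+\frac{\beta_j}2\Big).
\end{align*}
A term of the first sum vanishes if $\beta_j=0$. Otherwise, maximizing over $x_j$ bounds it by
\[\frac{(\alpha_j-\beta_j)^2}{2\beta_j}=\frac{h_j}2\Big(1+\sqrt{\alpha_j/\beta_j}\Big)^2\ls\frac92h_j.\]
In the second sum $\alpha_j\ls4h_j$ and $\beta_j\ls h_j$, so its terms are also at most $\frac92h_j$. By \eqref{eq:hj} the whole expression is non-positive.

Thus $\Phi_t(z_t,R_t)$ is a supermartingale. Since $z_\tau\cup R_\tau$ has law $P_U$ and $\cD$ is decreasing,
\[P_U(\cD)\ls\P(z_\tau\in\cD)\ls\E\Phi_\tau(z_\tau,R_\tau)\ls e^{m/2}\sqrt{\eta+Q(\cD)}.\]
Let $\eta\to0$.
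\end{proof}

We also need a double counting bound, valid for every $X$. By \eqref{eq:PV},
\[a^{|W|}q(W)P_W(z)=\P(X_a=z\cup W).\]
Hence for any $m$-rule $\cW$, summing over feasible $W$,
\begin{equation}\label{eq:double}
\sum_W\va^{|W|}q(W)P_W\{z:W\in\cW(z)\}\ls c^{m/8}\,\E|\{W\subset X_a:W\in\cW(X_a\setminus W)\}|\ls2^{-22m}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:key} for bounded attraction]
For feasible $U\subset V$, the function $\min_{U\subset A\subset V}\pi^A$ lies below both $\pi^U$ and $\pi^V$. By \eqref{eq:attr} its $\ell_1$-distance from $\pi^V$ is at most $\kappa|V\setminus U|$. Comparing total masses, its distance from $\pi^U$ is at most $K|V\setminus U|$. This proves \eqref{eq:hell}.

Let $Q_V$ be the law at time $\tau$ of the killed chain with
\[\beta_z(j)=\min_{A\subset V}\pi^{A\cup z}(j),\qquad d_z=r-|z|-\sum_j\beta_z(j).\]
Condition \eqref{eq:attr} for the pair $z\subset z\cup V$ gives, for every $U\subset V$,
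\[0\ls\|\pi^{U\cup z}-\beta_z\|_1=d_z-|U|\ls d_z\ls K|V|.\]
So \eqref{eq:dom} follows from Lemma \ref{lem:del}.

Let $W\subset V$. Each jump rate of this chain is at most the corresponding rate of the chain defining $P_W$. Its total exit rate $r-|z|$ is at least the exit rate $r-|W|-|z|$ of that chain. Comparing the densities of paths, we obtain
\[Q_V\ls P_W\qquad\text{for all }W\subset V.\]
In particular $Q_V\ls P_V$, and $\varphi(V)\ls\sum_{W\subset V}P_W\{z:W\in\cW(z)\}$. Now \eqref{eq:spread} and \eqref{eq:double} give \eqref{eq:avg}.
\end{proof}

For matroids we use the following published results.
\begin{enumerate}
\item[(M1)] If $B,B'$ are bases and $W\subset B$, there is $W'\subset B'$ such that $(B\setminus W)\cup W'$ and $(B'\setminus W')\cup W$ are bases \cite{Gr}.
\item[(M2)] The basis generating polynomial, and each of its non-zero iterated derivatives in non-negative directions, is log-concave on the positive orthant \cite{AOV,BH}.
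\item[(M3)] Let a linear space over an algebraically closed field represent the matroid. Let $\Sigma$ be its closure in $(\mathbb{P}^1)^E$, and let $H_j$ be the pull-back of the point class of the $j$-th factor. Then $H_j^2=0$. For $|B|=r$, the product $\prod_{j\in B}H_j$ has degree $1$ on $\Sigma$ if $B$ is a basis, and degree $0$ otherwise \cite{AB}.
\item[(M4)] Nef divisors $H,D,D'$ on a projective variety of dimension $i+l$, $i,l\gs1$, over an algebraically closed field satisfy the reverse Khovanskii--Teissier inequality \cite{JL}
\[(H^{i+l})(D^iD'^l)\ls\tbinom{i+l}{i}(D^iH^l)(H^iD'^l).\]
\end{enumerate}

\begin{lema}\label{lem:mat}
A uniform basis of a representable matroid satisfies \eqref{eq:hell} with $K=1+\ln r$. Moreover, for pairwise disjoint $U,A,B$,
\begin{equation}\label{eq:sub}
q(U)\,q(U\cup A\cup B)\ls2^{|A|+|B|}q(U\cup A)\,q(U\cup B).
\end{equation}
\end{lema}
\begin{proof}
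Contracting $U$, we may assume $U=\emptyset$ in both claims. Let $N$ be the number of bases.

Let $V$ be feasible, with $|V|=m$ and $n=r-m$. If $n=0$, then \eqref{eq:hell} is trivial. Otherwise let $\nu$ be the law of $X\setminus V$ given $V\subset X$. Let $\mu(z)=q(z)/\binom rm$ be the law of a uniform $n$-element subset of $X$.

Fix $z$ in the support of $\nu$ and apply (M1) to $B=z\cup V$ and $W=V$. It maps each basis $B'$ to a pair of bases, containing $z$ and $V$ respectively, from which $B'$ can be recovered. Therefore $N\ls N^2q(z)q(V)$, that is, $\nu(z)\ls\binom rm\mu(z)$. So the relative entropy satisfies $D(\nu\|\mu)\ls m\ln r$.

We pass to the marginals $\nu_j=\pi^V(j)$ and $\mu_j=\frac nr\pi^\emptyset(j)$ by the argument of \cite{AJKPV}. By (M2) the generating polynomial $g$ of $\mu$ is log-concave. It is homogeneous, so $g^{1/n}$ is concave, and its tangent plane at $(1,\dots,1)$ gives $g(y)\ls(\sum_j\mu_jy_j/n)^n$. Ignoring elements with $\mu_j=0$, take $y_j=\nu_j/\mu_j$. Then $g(y)\ls1$, and the variational formula for entropy gives
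\[D(\nu\|\mu)\gs\sum_j\nu_j\ln(\nu_j/\mu_j)\gs\sum_j(\sqrt{\nu_j}-\sqrt{\mu_j})^2.\]
Also $\sum_j|\mu_j-\pi^\emptyset(j)|=m$. Hence $h^2(\pi^\emptyset,\pi^V)\ls2m\ln r+2m$.

For \eqref{eq:sub} we may assume that $i=|A|\gs1$, $l=|B|\gs1$ and $i+l\ls r$. The divisor $H=\sum_jH_j$ is very ample, and (M3) gives
\[H^{r-|W|}\prod_{j\in W}H_j=(r-|W|)!\,Nq(W).\]
Cut $\Sigma$ by $r-i-l$ general members of $|H|$. By Bertini's theorem the result is a variety of dimension $i+l$. Apply (M4) on it with $D=\sum_{j\in A}H_j$ and $D'=\sum_{j\in B}H_j$. Since $D^i=i!\prod_{j\in A}H_j$, and likewise for $D'$, we get
\[r!\,(r-i-l)!\,q(A\cup B)\ls\tbinom{i+l}{i}(r-i)!\,(r-l)!\,q(A)q(B).\]
Finally, $(r-i)!\,(r-l)!\ls r!\,(r-i-l)!$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for representable matroids]
Take $Q_V=P_V$. Lemma \ref{lem:del} with $\beta_z=\pi^{V\cup z}$ and $d_z=0$ gives \eqref{eq:dom}.

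For \eqref{eq:avg} we bound the second moment of a planted density, in the spirit of \cite{MNSZ}. Independently put each element of $X$ into $Z$ with probability $a$, into $Y$ with probability $\va$, and into neither set otherwise. Write $q_\va(V)=\P(V\subset Y)=\va^{|V|}q(V)$. Given $V\subset Y$, the set $Z$ has law $P_V$. Let $\Omega$ be the event that $Y$ contains a member of $\cW(Z)$. By \eqref{eq:double}, $\P(\Omega)\ls2^{-22m}$.

Put $F=\sum_V\rho(V)\1_{V\subset Y}/q_\va(V)$. By \eqref{eq:sub} and \eqref{eq:spread},
\[\E F^2\ls4^m\sum_{V,V'}\frac{\rho(V)\rho(V')}{q_\va(V\cap V')}\ls4^m\sum_V\rho(V)\sum_{W\subset V}\frac{\sum_{V'\supset W}\rho(V')}{q_\va(W)}\ls8^m.\]
Therefore
\[\sum_V\rho(V)\varphi(V)\ls\E F\1_\Omega\ls(8^m2^{-22m})^{1/2}\ls2^{-9m}.\qedhere\]
\end{proof}

\section*{Glossary}
\begin{itemize}
\item $q(W)=\P(W\subset X)$ and $\pi^U(j)=\P(j\in X\setminus U\mid U\subset X)$.
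\item $P_V$ is the law of $(X\setminus V)_a$ given $V\subset X$, and $Q_V\ls P_V$ is the measure from Proposition \ref{prop:key}.
\item $s[i]$ is the set of the $i$ heaviest entries of the list $s$; $m_0=0$ and $m_k=4^{k-1}$.
\item $J(s,z)=\min\{i:G_{s,z}(i)\ls0\}$, with $G_{s,z}$ given by \eqref{eq:G}.
\item $W(s,z)=s[J(s,z)]\setminus z$ and $W_i(s,z)=W(s,z)\cap s[m_i]$.
\item $\cW_k(z)$ is the family of fragments of $z$-minimal lists with $m_{k-1}<J(s,z)\ls m_k$.
\item $\cU_k$ is the family of feasible $V$ with $|V|\ls m_k$ and $\varphi_k(V)\gs e^{-4m_k}$.
\end{itemize}

\end{document}
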